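\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[Sharp solvability of periodic Abreu-type equations]{Sharp solvability of the periodic Abreu and prescribed affine mean curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng and Sz\'ekelyhidi solved Abreu's equation with smooth periodic data. We find the exact Lebesgue range of this theorem, for Abreu's equation ($\theta=0$) and for the whole family $\partial_i\partial_j\big((\det D^2u)^\theta u^{ij}\big)=A$ with $\theta<1/n$. There is a uniformly convex $C^2$ solution for every periodic $A$ of mean zero with $A^-\in L^p$ and $A^+\in L^q$ if and only if $p>n/2$ and $1/q\le 1/n+\theta$. Even for smooth data, existence fails when $\theta<-1/n$ and uniqueness fails when $1/n<\theta<1$. The main tool is an $L^p$ maximum principle, $p>n/2$, for the linearized Monge--Amp\`ere operator that needs no global pinching of the Hessian determinant.
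\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and $\T=\R^n/\mathbb Z^n$. Put
\[
\PP=\Big\{u=\tfrac12|x|^2+\phi:\ \phi\in C^2(\T),\ D^2u>0\Big\}.
\]
For $u\in\PP$ and $\theta<1$ we write
\[
d=\det D^2u,\qquad (u^{ij})=(D^2u)^{-1},\qquad U^{ij}=d\,u^{ij},\qquad w=d^{\theta-1},\qquad \sigma^{ij}=d^\theta u^{ij}.
\]
Repeated indices are summed. We study the equation
\begin{equation}\label{eq}
\M_\theta[u]:=\partial_i\partial_j\sigma^{ij}=A\quad\text{on }\T,
\end{equation}
in the sense of distributions. It forces $\int_\T A=0$. The cofactor matrix $U$ is divergence free and $\sigma=wU$, so for smooth $u$ the equation reads $U^{ij}w_{ij}=A$. For $\theta=0$ it is Abreu's equation \cite{Ab}. For $\theta=1/(n+2)$ it is the prescribed affine mean curvature equation \cite{TW05}. We write $A^\pm=\max(\pm A,0)$.

\subsection*{Previous results}
Feng and Sz\'ekelyhidi \cite{FS} proved that, for $\theta=0$ and smooth $A$ of mean zero, \eqref{eq} has a smooth solution in $\PP$, unique up to a constant. Their bounds for $d$ depend on $\sup|A|$. I know of no stronger existence theorem for \eqref{eq} on the torus.

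The best results for unbounded data that I know concern the second boundary value problem on a uniformly convex domain. Following Trudinger--Wang \cite{TW05} and Chau--Weinkove \cite{CW}, Le \cite{Le} solved that problem for $0\le\theta<1/n$ and $A\in L^p$ with $p>n$. For $\theta<0$ his result requires $\|A^+\|_{L^n}$ to be small. His determinant bounds come from the Aleksandrov--Bakelman--Pucci (ABP) estimate and depend on $\|A\|_{L^n}$. He also gave singular radial solutions on a ball \cite[\S1.2]{Le}. Their data lie in $L^{n/(1+2n\theta)}$ for $0<\theta<1/(2n)$, lie in $L^{n/(1+n\theta/2)}$ for $-1/n\le\theta<0$, and are constant for $\theta<-1/n$.

The linear operator $U^{ij}\partial_i\partial_j$ has an $L^p$ theory for $p>n/2$, due to Le--Nguyen \cite{LN} and based on \cite{CG,TiW}. That theory assumes two-sided bounds for $d$, and these bounds are the main issue in \eqref{eq}.

\subsection*{New results}

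\begin{thm}\label{main}
Let $n\ge2$, $\theta<1/n$ and $p,q\in[1,\infty]$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $A$ of mean zero with $A^-\in L^p(\T)$ and $A^+\in L^q(\T)$, equation \eqref{eq} has a solution $u=\frac12|x|^2+\phi\in\PP$.
\item[(b)] $\displaystyle p>\frac n2$ and $\displaystyle \frac1q\le\frac1n+\theta$.
\end{enumerate}
When \textup{(b)} holds, the solution is unique up to a constant, $\phi\in W^{4,s}(\T)$ for every finite $s\in(n/2,\min(p,q)]$, and $\phi$ is smooth if $A$ is smooth.
\end{thm}

Note that (b) implies $q>n/2$. For $-1/n\le\theta<1/n$ the critical exponent is
\[
q_\theta=\frac{n}{1+n\theta}\in(n/2,\infty],
\]
and this endpoint is included. The two geometric cases are as follows.
\begin{itemize}
\item Abreu's equation is solvable whenever $A^+\in L^n$ and $A^-\in L^p$ for some $p>n/2$.
\item The prescribed affine mean curvature equation is solvable whenever $A^+\in L^{n(n+2)/(2n+2)}$ and $A^-\in L^p$ for some $p>n/2$. Both thresholds lie below the ABP exponent $n$. In the plane, $A\in L^{4/3}$ suffices.
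\end{itemize}
None of these exponents can be lowered. Taking $p=q=s\in(n/2,\infty)$, we see that $\M_\theta$ is a bijection from $(\PP\cap W^{4,s}_{\rm loc})/\R$ onto the mean zero functions in $L^s(\T)$ exactly when $1/s\le1/n+\theta$.

For $\theta=0$, the function $-A/4$ is the scalar curvature $S$ of a torus invariant K\"ahler metric on an Abelian variety, written in symplectic coordinates \cite[\S5]{FS}. Proposition \ref{apriori} below shows that such a metric is uniformly equivalent to the flat one, with constants controlled by $\|S^-\|_{L^n}+\|S^+\|_{L^p}$ for any $p>n/2$.

The range of $\theta$ is also sharp, even for smooth data.

\begin{thm}\label{range}
Let $n\ge 2$ and $\theta<1$. Consider the statement: for every smooth $A$ of mean zero, \eqref{eq} has a smooth solution in $\PP$, unique up to a constant.
\begin{enumerate}
\item[(i)] It is true if $-1/n\le\theta<1/n$. It is also true if $n=2$ and $\theta=1/2$.
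\item[(ii)] If $\theta<-1/n$, some smooth $A$ of mean zero has no solution in $\PP$.
\item[(iii)] If $1/n<\theta<1$, some smooth $A$ has two smooth solutions in $\PP$ whose difference is not constant.
\end{enumerate}
\end{thm}

Among the exponents $\theta<1$, only $\theta=1/n$ with $n\ge3$ is left undecided.

\subsection*{Method}
The new analytic step is Proposition \ref{linear}. Let $m=\min d$. The global bound $d\ge m$ controls the volume of every section of $u$. On the set $\{d\le2m\}$ the determinant is also bounded above. These two facts give a Faber--Krahn inequality on that set, however large $d$ is elsewhere. De Giorgi's iteration then bounds $\min d$ from below. The same argument for the Legendre transform bounds $\max d$ from above and produces the exponent $q_\theta$. The use of the Legendre transform, the continuity method, and the passage from determinant bounds to higher regularity follow \cite{TW05,FS,Le}.

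\section{Preliminaries}

\subsection*{Sections}
Let $u=\frac12|x|^2+\phi\in\PP$. Along a line in the direction $e_i$, the function $\phi_i$ is $1$-periodic, has mean zero, and has derivative greater than $-1$. Hence $|\phi_i|\le1$. Let $\ell$ be the tangent affine function of $u$ at $x_0$. Then
\[
\big|u(x)-\ell(x)-\tfrac12|x-x_0|^2\big|\le2\sqrt n\,|x-x_0|.
\]
So the sections $S_h(x_0)=\{x\in\R^n:u<\ell+h\}$ satisfy
\begin{equation}\label{balls}
B_{ch}(x_0)\subset S_h(x_0)\subset B_R(x_0)\qquad(0<h\le2),
\end{equation}
where $c,R>0$ depend only on $n$. With $m=\min d$ we also have the standard bound
\begin{equation}\label{vol}
|S_h(x_0)|\le C(n)\,h^{n/2}m^{-1/2}.
\end{equation}
Indeed, by John's lemma the section contains an ellipsoid $\{(x-x_1)\cdot B(x-x_1)\le1\}$ of comparable volume. The function $u-\ell-2h(x-x_1)\cdot B(x-x_1)$ is nonnegative at $x_1$ and negative on the boundary of the ellipsoid. At an interior maximum we get $m\le(4h)^n\det B$, which gives \eqref{vol}.

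\subsection*{Legendre transform}
The map $y=\nabla u(x)$ is a diffeomorphism of $\R^n$ that commutes with integer translations. Therefore
\begin{equation}\label{mass}
\int_\T d\,dx=1,
\end{equation}
and the Legendre transform $v(y)=x\cdot y-u(x)$ again lies in $\PP$. Write $\rho=\det D^2v$ and $V^{ij}=\rho v^{ij}$. We identify functions of $x$ with functions of $y$. Then $\rho=1/d$ and $\rho\,dy=dx$.

Suppose $u$ is smooth and $\M_\theta[u]=A$. Choose $Z$ with $Z'(t)=(1-\theta)t^{\theta-1}$ and put $z=Z(d)$. Since $\partial_{y_j}=u^{jk}\partial_{x_k}$, we have $z_{y_j}=-U^{jk}w_{x_k}$. Since $v^{ij}\partial_{y_i}=\partial_{x_j}$, we obtain the known dual equation (see \cite{Le})
\begin{equation}\label{dual}
v^{ij}z_{y_iy_j}=-A,\qquad\text{that is,}\qquad V^{ij}z_{y_iy_j}=-\rho A .
\end{equation}

\subsection*{Monotonicity}
For a matrix $H>0$ let $\sigma(H)=(\det H)^\theta H^{-1}$. For symmetric $B$,
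\begin{equation}\label{mono}
-\frac{d}{dt}\Big|_{t=0}\sigma(H+tB):B=(\det H)^\theta\Big[\tr\big((H^{-1}B)^2\big)-\theta\big(\tr H^{-1}B\big)^2\Big].
\end{equation}
Let $Q_u(\eta)$ be the integral over $\T$ of the right side, with $H=D^2u$ and $B=D^2\eta$. If $\theta<1/n$, the Cauchy--Schwarz inequality shows that \eqref{mono} is positive for $B\ne0$. In that case
\begin{equation}\label{strict}
(\sigma(H_0)-\sigma(H_1)):(H_1-H_0)>0\qquad(H_0\ne H_1).
\end{equation}
If $u_0,u_1\in\PP$ both solve \eqref{eq}, we may test the difference of the equations with the periodic $C^2$ function $u_1-u_0$. By \eqref{strict}, $u_1-u_0$ is constant. This proves uniqueness for $\theta<1/n$.

For smooth $u$ and any $\theta<1$, let $L_u$ be the linearization of $-\M_\theta$ at $u$. It is formally self-adjoint with quadratic form $Q_u$. It is elliptic, with principal symbol $(1-\theta)d^\theta(u^{ij}\xi_i\xi_j)^2$. So it is Fredholm of index zero from $C_0^{4,\alpha}(\T)$ to $C_0^{\alpha}(\T)$, where the subscript means mean zero. It is invertible if $Q_u(\eta)>0$ for all nonconstant $\eta$.

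\section{A maximum principle near the minimum of the determinant}

In this section $u\in\PP$ is smooth and $m=\min d$. No equation is imposed on $u$. We begin with the ABP argument, localized to a section.

\begin{lem}\label{abp}
Let $f\in C(\T)$ with $M=\max f>0$, and let $G=\{f>0\}$. Suppose that $f\in C^2(G)$ and $u^{ij}f_{ij}\ge-b$ in $G$, where $b\ge0$. Then for $0<h\le1$,
\[
M\le C(n)\min\big\{1,\ h^{1/2}m^{-1/(2n)}\big\}\left(\int_G\Big(b+\frac Mh\Big)^n d\,dx\right)^{1/n}.
\]
\end{lem}

\begin{proof}
Lift to $\R^n$ and choose $x_0$ with $f(x_0)=M$. Let $S=S_h(x_0)$ and $F=f-\frac Mh(u-\ell)$. Then $F(x_0)=M$, $F\le f$, and $F\le0$ on $\partial S$. By John's lemma there is a closed ellipsoid $E$ centred at $0$ with $S-x_0\subset E$ and $|E|\le C|S|$. The set
\[
\Xi=\{\xi:|\xi\cdot x|<M\text{ for all }x\in E\}
\]
has volume at least $cM^n/|S|$.

For $\xi\in\Xi$, the function $F-\xi\cdot(x-x_0)$ equals $M$ at $x_0$ and is less than $M$ on $\partial S$. So its maximum over $\overline S$ is attained at an interior point $x_1$, and $F(x_1)\ge M+\xi\cdot(x_1-x_0)>0$. Thus $\Xi\subset\nabla F(\Gamma)$, where
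\[
\Gamma=\{x\in S:F(x)>0,\ D^2F(x)\le0\}\subset\{f>0\}.
\]
On $\Gamma$ the arithmetic--geometric mean inequality gives
\[
\det(-D^2F)\le d\,\big(-u^{ij}F_{ij}/n\big)^n\le d\,(b+M/h)^n.
\]
By \eqref{balls}, the projection $S\to\T$ has multiplicity at most $C(n)$. The area formula therefore gives $M^n\le C|S|\int_G(b+M/h)^nd\,dx$. Now bound $|S|$ by \eqref{balls} and \eqref{vol}.
\end{proof}

\begin{prop}\label{linear}
There is $m_0=m_0(n)\in(0,1/4]$ with the following property. Suppose $m\le m_0$ and $n/2<p\le\infty$. Let $f\in C^\infty(\T)$ satisfy
\[
G:=\{f>0\}\subset\{d\le2m\},\qquad U^{ij}f_{ij}\ge-g\ \text{ in }G,
\]
where $g\ge0$. Then
\[
\max f\le C(n,p)\,m^{\frac1n-1}\,|G|^{\frac2n-\frac1p}\,\|g\|_{L^p(G)}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a Faber--Krahn inequality.} Let $\Omega\subset\{d\le2m\}$ be a connected open subset of $\T$ with smooth boundary. By \eqref{mass}, $\overline\Omega\ne\T$. Let $\lambda>0$ be the first Dirichlet eigenvalue on $\Omega$ of
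\[
-\partial_i(U^{ij}\partial_j)=-U^{ij}\partial_i\partial_j.
\]
Let $e$ be the positive eigenfunction with $\max e=1$, extended by zero. In $\Omega$ we have $u^{ij}e_{ij}\ge-\lambda/m$ and $d\le 2m$. Lemma \ref{abp} gives, with $C_1=C_1(n)$,
\[
1\le C_1h^{1/2}m^{-1/(2n)}\Big(\frac\lambda m+\frac1h\Big)\big(m|\Omega|\big)^{1/n}\qquad(0<h\le1).
\]
Put $K=4C_1^2$ and $m_0=\min\{K^{-n},1/4\}$. Choose $h=Km^{1/n}|\Omega|^{2/n}$, which is at most $1$. The inequality becomes
\[
1\le C_1K^{1/2}m^{\frac1n-1}|\Omega|^{2/n}\lambda+\tfrac12.
\]
By the variational characterization of $\lambda$,
\begin{equation}\label{FK}
\int_\Omega\zeta^2\le C(n)\,m^{\frac1n-1}|\Omega|^{2/n}\int_\Omega U^{ij}\zeta_i\zeta_j\qquad(\zeta\in H^1_0(\Omega)).
\end{equation}
Summing over components shows that \eqref{FK} also holds for disconnected $\Omega$.

\emph{Step 2: iteration.} Assume $M=\max f>0$. Put $\mu(t)=|\{f>t\}|$ and $\delta=2/n-1/p>0$. If $t>0$ is a regular value of $f$, integration by parts gives
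\[
\int_{\{f>t\}}U^{ij}f_if_j\le\int_{\{f>t\}}g\,(f-t)\le M\|g\|_{L^p(G)}\,\mu(t)^{1-1/p}.
\]
Apply \eqref{FK} to $f-t$ on $\{f>t\}$. For $s>t$ we get
\[
(s-t)^2\mu(s)\le B\mu(t)^{1+\delta},\qquad B=C\,m^{\frac1n-1}M\|g\|_{L^p(G)}.
\]
By Sard's theorem and the right continuity of $\mu$, this holds for all $s>t\ge0$.

Let $\tau^2=4^{1+1/\delta}B\mu(0)^\delta$ and $t_k=\tau(1-2^{-k})$. Induction gives $\mu(t_k)\le4^{-k/\delta}\mu(0)$, so $\mu(\tau)=0$. Hence $M^2\le4^{1+1/\delta}B|G|^\delta$. Dividing by $M$ finishes the proof.
\end{proof}

\section{A priori estimates}

\begin{prop}\label{det}
Let $\theta<1$ and $p,q\in(n/2,\infty]$. Let $u\in\PP$ be smooth, and put $A=\M_\theta[u]$, $m=\min d$ and $\Lambda=\max d$. With constants depending only on $n,\theta,p,q$,
\begin{align}
m^{\theta-\frac1n}&\le C\,|\{d<2m\}|^{\frac2n-\frac1p}\,\|A^-\|_{L^p}&&\text{if }m\le m_0,\label{low}\\
\Lambda^{\theta+\frac1n-\frac1q}&\le C\,\|A^+\|_{L^q(\{d>\Lambda/2\})}&&\text{if }\Lambda\ge1/m_0,\label{up}\\
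\log\Lambda&\le C\big(1+\|A^+\|_{L^{q_\theta}}\big)&&\text{if }-1/n\le\theta\le0.\label{crit}
\end{align}
All norms are taken with respect to $dx$.
\end{prop}

\begin{proof}
For \eqref{low}, apply Proposition \ref{linear} with $f=w-(2m)^{\theta-1}$ and $g=A^-$. Here $G=\{d<2m\}$ and $\max f=(1-2^{\theta-1})m^{\theta-1}$.

For \eqref{up}, apply Proposition \ref{linear} to the Legendre transform $v$, for which $\min\rho=1/\Lambda$. Take $f=z-Z(\Lambda/2)$. Then $G=\{\rho<2/\Lambda\}$ and $\max f=c_\theta\Lambda^\theta$ with $c_\theta>0$. By \eqref{dual} we may take $g=\rho A^+$. Using $\rho\,dy=dx$ and $\rho<2/\Lambda$ on $G$, we get
\[
c_\theta\Lambda^\theta\le C\Lambda^{1-\frac1n}\|\rho A^+\|_{L^q(G,dy)}
\le C\Lambda^{1-\frac1n}\Big(\frac2\Lambda\Big)^{1-\frac1q}\|A^+\|_{L^q(\{d>\Lambda/2\},dx)}.
\]

For \eqref{crit} we may assume $\Lambda>1$. Let $f=\log d-\frac12\log\Lambda$, viewed as a function of $y$. Since $\theta\le0$, equation \eqref{dual} gives
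\[
v^{ij}f_{ij}=-\frac{Ad^{-\theta}}{1-\theta}-\theta\,v^{ij}f_if_j\ge-A^+d^{-\theta}.
\]
Apply Lemma \ref{abp} to $v$, with $h=1$ and $M=\frac12\log\Lambda$. Since $\rho\,dy=dx$,
\[
M\le C\|A^+d^{-\theta}\|_{L^n(dx)}+CM\,\big|\{x:d>\sqrt\Lambda\}\big|^{1/n}
\le C\|A^+\|_{L^{q_\theta}}+CM\Lambda^{-1/(2n)}.
\]
The last step uses \eqref{mass}, Chebyshev's inequality, and H\"older's inequality with $1/n=1/q_\theta+|\theta|$. Either $\Lambda\le C(n)$, or the last term can be absorbed into the left side.
\end{proof}

\begin{lem}\label{higher}
Let $\theta<1$ and $n/2<s<\infty$. Let $u\in\PP$ be a smooth solution of \eqref{eq} with $\int\phi=0$, $K^{-1}\le d\le K$ and $\|A\|_{L^s}\le K$. Then there are $\alpha\in(0,1)$ and $C$, depending only on $n,\theta,s,K$, such that
\begin{equation}\label{est}
C^{-1}I\le D^2u\le CI,\qquad\|\phi\|_{C^{2,\alpha}(\T)}+\|\phi\|_{W^{4,s}(\T)}\le C.
\end{equation}
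Each $C^k$ norm of $\phi$ is bounded in terms of these quantities and a sufficiently high $C^j$ norm of $A$.
\end{lem}

\begin{proof}
We use two published estimates. Both concern a convex function that vanishes on the boundary of a convex domain $\Omega$ with $B_1\subset\Omega\subset B_n$, and whose Hessian determinant lies between two positive constants.
\begin{itemize}
\item Le--Nguyen \cite[Corollary 2.3]{LN}, extending Caffarelli--Guti\'errez \cite{CG}: if $U^{ij}w_{ij}=A\in L^s$ with $s>n/2$, and $S_h(x)\Subset\Omega$, then for $t\le h$
\[
\osc_{S_t(x)}w\le C(t/h)^\alpha\Big(\osc_{S_h(x)}w+h^{1-\frac n{2s}}\|A\|_{L^s(S_h(x))}\Big).
\]
Here $C,\alpha>0$ depend only on $n$, $s$ and the determinant bounds.
\item Caffarelli \cite{Ca}: if in addition the determinant is bounded in $C^\alpha$, $0<\alpha<1$, then the function is bounded in $C^{2,\alpha}$ on compact subsets of $\Omega$.
\end{itemize}
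By \eqref{balls}, for every $x_0$ both estimates apply to $u-\ell-2$ on $S_2(x_0)$, after an affine change of variables with uniformly bounded distortion. The first estimate, with $h=1$ and the inclusion $B_{ct}(x_0)\subset S_t(x_0)$, bounds $w$ in $C^\alpha(\T)$. Hence $d$ is bounded in $C^\alpha(\T)$. The second estimate then bounds $\phi$ in $C^{2,\alpha}(\T)$. Since $d\ge K^{-1}$, the Hessian bounds follow.

Now $U^{ij}w_{ij}=A$ is uniformly elliptic with H\"older coefficients. By the Calder\'on--Zygmund estimate \cite[Theorem 9.11]{GT}, $w$ is bounded in $W^{2,s}$. Since $s>n/2$, we have $W^{2,s}\subset W^{1,2s}$. So $\log d$ is bounded in both spaces. Differentiating $\log\det D^2u=\log d$ gives
\[
u^{ij}(\phi_k)_{ij}=(\log d)_k,\qquad
u^{ij}(\phi_{kl})_{ij}=(\log d)_{kl}+u^{ia}u^{jb}\phi_{abl}\phi_{ijk}.
\]
The first equation bounds $\phi$ in $W^{3,2s}$. The second then bounds $\phi$ in $W^{4,s}$. The last assertion follows by applying Schauder estimates alternately to the equations for $w$ and for $\phi_k$.
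\end{proof}

\begin{prop}\label{apriori}
Assume $\theta<1/n$ and condition \textup{(b)} of Theorem \ref{main}. Let $s\in(n/2,\min(p,q)]$ be finite. Then every smooth solution $u\in\PP$ of \eqref{eq} with $\int\phi=0$ satisfies \eqref{est}. The constants depend only on $n,\theta,p,q,s$ and on upper bounds for $\|A^-\|_{L^p}$ and $\|A^+\|_{L^q}$, with one exception. If $\theta>0$ and $q=q_\theta$, they depend also on a function $\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{omega}
\sup_{|E|\le t}\|A^+\|_{L^q(E)}\le\omega(t)\qquad(t>0).
\end{equation}
\end{prop}

\begin{proof}
Since $\theta<1/n$, \eqref{low} bounds $m$ from below. If $q>q_\theta$, then \eqref{up} bounds $\Lambda$. If $q=q_\theta$ and $\theta\le0$, then \eqref{crit} bounds $\Lambda$.

Suppose $q=q_\theta$ and $\theta>0$. By \eqref{mass}, $|\{d>\Lambda/2\}|\le2/\Lambda$. So either $\Lambda<1/m_0$, or \eqref{up} gives $1\le C\omega(2/\Lambda)$. Again $\Lambda$ is bounded. In every case Lemma \ref{higher} applies.
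\end{proof}

\section{Existence}\label{exist}

We prove that (b) implies (a), together with the regularity statements. Condition (b) forces $-1/n\le\theta<1/n$.

First let $A$ be smooth. Consider the set of $t\in[0,1]$ for which $\M_\theta[u]=tA$ has a smooth solution in $\PP$. It contains $0$. It is open by the implicit function theorem, because $L_u$ is invertible and $C^{4,\alpha}$ solutions are smooth by Schauder theory. It is closed by Proposition \ref{apriori} with $p=q=\infty$ and the last assertion of Lemma \ref{higher}. So it contains $1$. Together with uniqueness, this proves Theorem \ref{range}(i) for $\theta<1/n$.

For general $A$, let $A_\varepsilon=A*\kappa_\varepsilon$, where $\kappa_\varepsilon\ge0$ is a standard mollifier. Then $A_\varepsilon$ has mean zero and $(A_\varepsilon)^\pm\le A^\pm*\kappa_\varepsilon$. By Minkowski's inequality, replacing $A$ by $A_\varepsilon$ does not increase $\|A^-\|_{L^p}$, $\|A^+\|_{L^q}$, or the left side of \eqref{omega}. In the exceptional case of Proposition \ref{apriori} the exponent $q$ is finite, so that left side tends to $0$ as $t\to0$.

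Hence the normalized smooth solutions $u_\varepsilon$ of $\M_\theta[u_\varepsilon]=A_\varepsilon$ satisfy \eqref{est} uniformly in $\varepsilon$. A subsequence of the $\phi_\varepsilon$ converges in $C^2(\T)$ and weakly in $W^{4,s}(\T)$. The limit $u$ lies in $\PP$. Since $\sigma(D^2u_\varepsilon)\to\sigma(D^2u)$ uniformly, $u$ solves \eqref{eq}.\qed

\section{Nonexistence}\label{non}

We construct singular radial solutions and use monotonicity to exclude any regular solution with the same data. As recalled above, radial examples of power type on a ball appear in \cite{Le}. The logarithmic profiles used here reach the exact thresholds.

\subsection*{Radial potentials}
Let $P_0$ be smooth on $(0,r_0]$, where $r_0\le1/8$, with $P_0>0$ and $P_0'>0$. For small $\varepsilon>0$, extend $\varepsilon P_0$ to a smooth function $P$ on $(0,\infty)$ such that $P'>0$ everywhere and $P(r)=r$ for $r\ge1/4$. Define
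\[
\phi_*(x)=\int_{|x|}^\infty\big(r-P(r)\big)\,dr\qquad\text{on }[-\tfrac12,\tfrac12]^n,
\]
extend it periodically, and put $u_*=\frac12|x|^2+\phi_*$.

On this cube minus the origin, with $r=|x|$, the Hessian of $u_*$ has radial eigenvalue $P'$ and tangential eigenvalues $P/r$. Write $a=1-\theta$. Then
\[
d=P'(P/r)^{n-1},\qquad w=d^{-a},
\]
and $\sigma_*=\sigma(D^2u_*)$ has eigenvalues
\[
\sigma_{\rm rad}=w(P/r)^{n-1},\qquad\sigma_{\rm tan}=\sigma_{\rm rad}\,rP'/P.
\]
Put $J=P^{n-1}w'$. Since $\dv\sigma_*=U\nabla w=r^{-n}J\,x$, we have
\[
A:=\M_\theta[u_*]=r^{1-n}J'\qquad(x\ne0).
\]
This function is smooth on $\T\setminus\{0\}$. Near the origin, the factor $\varepsilon$ only multiplies $\sigma_*$, $J$ and $A$ by $\varepsilon^{n\theta-1}$. We omit it in the computations.

\begin{lem}\label{compare}
Let $\theta<1/n$. Suppose that $A$, $\sigma_*$ and $D^2u_*$ are integrable on $\T$, and that $P^{n-1}w\to0$ and $J\to0$ as $r\to0$. Suppose also that one of the following holds:
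\begin{enumerate}
\item[(1)] $\sigma_*$ is bounded and $D^2u_*$ is unbounded;
\item[(2)] $D^2u_*(x)\to0$ as $x\to0$.
\end{enumerate}
Then $A$ has mean zero, and \eqref{eq} has no solution in $\PP$.
\end{lem}

\begin{proof}
Integrate by parts twice on $\T\setminus B_r$ against a smooth test function. The boundary terms are $O(P^{n-1}w+|J|)$. So $\partial_i\partial_j\sigma_*^{ij}=A$ as distributions on $\T$, and in particular $\int A=0$. Also $\phi_*\in W^{2,1}(\T)$, because $\nabla\phi_*$ is bounded and $n\ge2$.

Suppose $u\in\PP$ solves \eqref{eq}. Put $\eta=u_*-u$ and $\tau=\sigma(D^2u)-\sigma_*$. Then $\int\tau:D^2(\eta*\kappa_\delta)=0$ for every $\delta>0$. Let $\delta\to0$. In case (1), $\tau$ is bounded and the Hessians converge in $L^1$. In case (2), $\tau\in L^1$ and the Hessians converge boundedly almost everywhere. In both cases $\int\tau:D^2\eta=0$. By \eqref{strict}, $D^2u=D^2u_*$ almost everywhere. This is impossible, since $D^2u$ is continuous and positive definite on $\T$.
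\end{proof}

In Examples 1 and 2, $r_0$ is small and $l=\log(1/r)$. The letter $k$ denotes a smooth function of $1/l$ that is positive at $1/l=0$. It may change from one occurrence to the next. We use the rules
\[
(r^\alpha l^\beta k)'=r^{\alpha-1}l^\beta k\quad(\alpha>0),\qquad
(l^\beta k)'=-\beta\,r^{-1}l^{\beta-1}k\quad(\beta\ne0).
\]

\subsection*{Example 1: the condition $p>n/2$ is necessary}
Let $\theta<1/n$. Take $P=rl^{-\gamma}$ with $\gamma=\frac1{4(1-n\theta)}$. Then $P'=l^{-\gamma}k$, so $D^2u_*\to0$ at the origin. Since $na-(n-1)=1-n\theta$, we find
\[
w=l^{na\gamma}k,\qquad|\sigma_*|=O(l^{1/4}),\qquad J=-r^{n-2}l^{-3/4}k.
\]
Therefore
\[
A=-r^{-2}l^{-3/4}k\quad(n\ge3),\qquad A=-r^{-2}l^{-7/4}k\quad(n=2).
\]
Thus $A^+\in L^\infty$. Also $A^-\in L^{n/2}$, because $3n/8>1$ for $n\ge3$ and $7/4>1$. Lemma \ref{compare}(2) applies. So (a) fails for every $p\le n/2$ and every $q$.

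\subsection*{Example 2: the condition $q\ge q_\theta$ is necessary}
Let $-1/n\le\theta<1/n$, so that $na>n-1\ge1$. Take $P=1+1/l$. Then $P'=r^{-1}l^{-2}$, and $|D^2u_*|$ is comparable to $1/r$. We find
\[
w=r^{na}l^{2a}k,\qquad|\sigma_*|=O(r^{1-n\theta}l^{2a}),\qquad J=r^{na-1}l^{2a}k,\qquad A=r^{-1-n\theta}l^{2a}k.
\]
Thus $A^-\in L^\infty$, and $A^+\in L^q$ for every $1\le q<q_\theta$. Lemma \ref{compare}(1) applies. So (a) fails for every $q<q_\theta$ and every $p$.

\subsection*{Example 3: smooth data when $\theta<-1/n$}
Now $\beta:=n-(n+1)/a>0$. On the set $\{P\in C[0,r_0]:1\le P\le2\}$ define
\[
w_P(r)=\int_0^rt^nP(t)^{1-n}\,dt,\qquad
(\mathcal TP)(r)=\Big(1+n\int_0^rt^{n-1}w_P(t)^{-1/a}\,dt\Big)^{1/n}.
\]
The function $w_P$ is comparable to $r^{n+1}$, and $|w_P-w_{\tilde P}|\le Cr^{n+1}\|P-\tilde P\|_\infty$. Hence
\[
0\le\mathcal TP-1\le Cr_0^\beta,\qquad\|\mathcal TP-\mathcal T\tilde P\|_\infty\le Cr_0^\beta\|P-\tilde P\|_\infty.
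\]
For small $r_0$ the map $\mathcal T$ has a fixed point $P$. It is smooth on $(0,r_0]$ and satisfies $P'(P/r)^{n-1}=w_P^{-1/a}>0$. So $w=w_P$ and $J=r^n$. Therefore $A$ is constant near the origin, and $A\in C^\infty(\T)$.

Moreover $P(0)=1$, $rP'=O(r^\beta)$ and $|\sigma_*|=O(r^2)$, while $|D^2u_*|$ is comparable to $1/r$. Lemma \ref{compare}(1) applies. This proves Theorem \ref{range}(ii), and shows that (a) fails for all $p,q$ when $\theta<-1/n$.

The three examples cover every case in which (b) fails. The proof of Theorem \ref{main} is complete.\qed

\section{The range $\theta\ge1/n$}

\subsection*{The endpoint $n=2$, $\theta=1/2$}
Here \eqref{mono} is nonnegative, and it vanishes only if $B$ is a multiple of $H$. So $Q_u(\eta)=0$ implies $D^2\eta=c(x)D^2u$ for some function $c$. Since $\int_\T\det D^2\eta=0$, we get $\int c^2d\,dx=0$, and $\eta$ is constant. Thus $L_u$ is invertible.

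If $u_0,u_1$ are two solutions and $u_t$ is the segment joining them, then $\int_0^1Q_{u_t}(u_1-u_0)\,dt=0$. This gives uniqueness. By Lemma \ref{higher} and the continuity method of Section \ref{exist}, it remains to bound $m$ and $\Lambda$ in terms of $\|A\|_{L^\infty}$. Constants below depend on this norm.

Estimate \eqref{up} with $q=\infty$ bounds $\Lambda$. Then \eqref{mass} gives $|\{d>1/2\}|\ge1/(2\Lambda)$. We may assume $m\le m_0$, and then \eqref{low} with $p=\infty$ gives $|\{d<2m\}|\ge c>0$. Let $F=\log w=-\frac12\log d$ and $N=\log(1/m)>1$. The $L^1$ Poincar\'e inequality and the two measure bounds give
\[
N\le C+C\int_\T|\nabla F|.
\]
The equation reads $\dv(\sigma\nabla F)=A$, so
\[
\int\sigma^{ij}F_iF_j=-\int AF\le CN.
\]
Since $\sigma$ is a $2\times2$ matrix of determinant $1$,
\[
\int\tr\sigma^{-1}=\int\tr\sigma=\int\sigma:(D^2u-D^2\phi)=2\int d^{1/2}-\int A\phi\le C.
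\]
The Cauchy--Schwarz inequality now gives $\int|\nabla F|\le C\sqrt N$. Hence $N\le C$. This completes the proof of Theorem \ref{range}(i).\qed

\subsection*{Nonuniqueness for $1/n<\theta<1$}
We find a potential at which $Q$ has a negative direction, and then use the standard bifurcation argument for gradient maps.

\emph{Step 1.} Choose a smooth nondecreasing function $b$ with $b(t)=0$ for $t\le0$ and $b(t)=t$ for $t\ge1$. Choose a smooth function $\zeta$ with $\zeta(t)=1$ for $t\le1$ and $\zeta(t)=0$ for $t\ge2$. Let $r_1=1/16$, let $K$ be large, and set
\[
P_0(r)=r+b(K(r-r_1)),\qquad\chi(r)=\zeta(K(r-r_1)).
\]
The construction of Section \ref{non}, with $r_0=1/8$, gives a smooth potential $u_1\in\PP$ with radial derivative $P$.

Let $\eta$ be a smooth periodic function that is radial on the unit cube, with radial derivative $P\chi$. The eigenvalues of $(D^2u_1)^{-1}D^2\eta$ are $\chi$ and $\chi+\chi'P/P'$. They equal $1$ for $r\le r_1$ and vanish for $r\ge r_1+2/K$. In between they are bounded independently of $K$, because $P_0\le 3$ there and $P_0'=1+K$ wherever $\chi'\ne0$. On the same annulus $d\le C\varepsilon^nK$. Hence
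\[
Q_{u_1}(\eta)=\varepsilon^{n\theta}\Big(n(1-n\theta)|B_{r_1}|+O(K^{\theta-1})\Big)<0
\]
for large $K$.

\emph{Step 2.} Put $u_t=(1-t)\frac12|x|^2+tu_1$. Let $\lambda(t)$ be the lowest eigenvalue of $L_{u_t}$ on functions of mean zero. It is continuous, and $\lambda(0)>0>\lambda(1)$. The operators $L_{u_t}$ depend analytically on $t$, and $L_{u_0}$ is invertible. By the analytic Fredholm theorem they are invertible for all but finitely many $t\in[0,1]$. Let $t_0=\inf\{t:\lambda(t)<0\}$. Then $\lambda(t_0)=0$, with $\lambda>0$ just to the left of $t_0$ and $\lambda<0$ just to the right.

Let $X_0$ be the kernel of $L_{u_{t_0}}$ in $C_0^{4,\alpha}$, and let $\Pi$ be the $L^2$ projection onto $X_0$. By G\aa rding's inequality, $Q_{u_{t_0}}$ is $H^2$-coercive on the mean zero functions orthogonal to $X_0$. The same is then true of $Q_{u_t}$ for $t$ near $t_0$.

For small $\eta\in C^{4,\alpha}_0$, the map $\mathcal F(t,\eta)=\M_\theta[u_t]-\M_\theta[u_t+\eta]$ is the $L^2$ gradient of
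\[
\mathcal E(t,\eta)=\int_\T\Big(-\frac1\theta\big(\det D^2(u_t+\eta)\big)^\theta+\M_\theta[u_t]\,\eta\Big).
\]
For $t$ near $t_0$ and $\xi$ in a small fixed ball of $X_0$, the implicit function theorem gives a smooth map $\psi(t,\xi)\perp X_0$ with
\[
(I-\Pi)\mathcal F(t,\xi+\psi(t,\xi))=0,\qquad\psi(t,0)=0.
\]
Set $g_t(\xi)=\mathcal E(t,\xi+\psi(t,\xi))$. Then
\[
\nabla g_t(\xi)=\Pi\mathcal F(t,\xi+\psi(t,\xi)),\qquad
D^2g_t(0)[\xi,\xi]=\min_{\psi\perp X_0}Q_{u_t}(\xi+\psi).
\]
So $0$ is a critical point of every $g_t$. It is nondegenerate for $t\ne t_0$ near $t_0$, since $L_{u_t}$ is then invertible. Its Morse index is zero for $t<t_0$ and positive for $t>t_0$.

We use the following consequence of the homotopy invariance of critical groups \cite[Chapter I, \S5]{Ch}. If every function in a smooth family $(g_t)_{t_1\le t\le t_2}$ on a closed finite-dimensional ball has the centre as its only critical point, and this point is nondegenerate at $t_1$ and $t_2$, then the two Morse indices agree.

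It follows that some $g_t$ has a critical point $\xi\ne0$. Then $u_t$ and $u_t+\xi+\psi(t,\xi)$ both lie in $\PP$ and solve \eqref{eq} with the smooth right side $\M_\theta[u_t]$. Both are smooth by Schauder theory, and their difference is not constant. This proves Theorem \ref{range}(iii).\qed

\end{document}
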